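\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ov}{\overline}

\begin{document}

\title[The thin Neumann sieve without joining lemmas]
{The Neumann sieve in thin films:\\ a short proof without joining lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ansini, Babadjian and Zeppieri computed the $\Gamma$-limit of the nonlinear elastic energy of two thin films attached along a periodic array of small discs. They found an interfacial term, given by one of three capacitary formulas. We give a short proof of this result, formulas included, which treats the three regimes together. For the lower bound the deformations are never modified: we rescale them around each disc and apply Fatou's lemma. For the upper bound we add explicit correctors. The only non-elementary tools are the classical lower semicontinuity and relaxation theorems for quasiconvex integrals.
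\end{abstract}

\maketitle

{\small
\noindent\textsc{Keywords}: $\Gamma$-convergence, Neumann sieve, thin films, nonlinear capacity, unfolding.

\noindent\textit{Mathematics Subject Classification}: 49J45, 74K35, 74K15, 35B27.}

\section{Introduction}

Two thin elastic layers that adhere only at many small spots can separate, but they pay some energy for doing so. Bhattacharya, Fonseca and Francfort \cite{BhFF} studied debonding with a postulated interfacial energy. Ansini, Babadjian and Zeppieri \cite{ABZ} derived such an energy from the bulk energy alone.

In their model, the layers $\om\times(0,\de)$ and $\om\times(-\de,0)$, with $\om\subset\Rb^{n-1}$, are joined along the discs of radius $r$ centered at the points of $\e\Zb^{n-1}$. The energy of a deformation $u$ is $\de^{-1}\int W(Du)\,dx$, where $W$ has growth of order $p\in(1,n-1)$. When $r$ has the critical size, the $\Gamma$-limit as $\e,\de,r\to0$ is the sum of two membrane energies and of the term
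\[
R^{(\ell)}\int_\om\varphi^{(\ell)}(u^+-u^-)\,dx_\al .
\]
Here $u^\pm$ are the limit deformations of the layers and $\ell=\lim r/\de$. The density $\varphi^{(\ell)}$ is a nonlinear capacity, computed in $\Rb^n$, in a slab, or in two copies of $\Rb^{n-1}$, according to whether $\ell=0$, $0<\ell<+\infty$ or $\ell=+\infty$. The cases $\de=1$ and $\de=\e$ go back to Ansini \cite{Ans}.

The proof in \cite{ABZ} follows the method of Ansini and Braides \cite{AnsB}. Joining lemmas make the deformations constant on suitable cylinders around the discs. This leads to a two-parameter family of Dirichlet problems, whose limit is obtained by compactness and then identified separately in each regime. The argument also uses a truncation lemma \cite{BDV}, an equi-integrability theorem for scaled gradients \cite{BoF}, and the thin-film theorems of \cite{LDR,BFF}. We know of no other proof of the full result, and joining lemmas are still used for related nonlinear problems \cite{BNV,BrF}. For linear equations other methods are available. Cioranescu, Damlamian, Griso and Onofrei \cite{CDGO} treat the sieve by periodic unfolding, and Ba\c{s}tu\u{g} \cite{Bas} treats the Poisson equation in thin films with random contact zones by oscillating test functions.

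\medskip
The proof given here needs none of the auxiliary results just listed, and no approximating densities. We take the capacitary formula as the definition of $\varphi^{(\ell)}$ and rely on three observations.

\smallskip
(1) Lower semicontinuity of a quasiconvex integral survives the removal of sets of vanishing measure (Lemma \ref{lsc}). So the membrane energies are already accounted for outside thin tubes around the discs, and all the energy in the tubes is available for the interfacial term.

\smallskip
(2) No boundary condition has to be imposed around a disc. The Sobolev--Poincar\'e inequality on horizontal sections is scale invariant. It forces every limit of the rescaled deformations to have the behavior at infinity required by the capacitary formula, in all three regimes (Proposition \ref{low}). Fatou's lemma then adds up the contributions of the discs.

\smallskip
(3) A single formula gives recovery sequences in all regimes. It also covers the discs that meet $\partial\om$.

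\smallskip
Several ingredients are borrowed. Viewing the rescaling around the nearest disc as a function of the macroscopic point, and controlling it by the Sobolev--Poincar\'e inequality, is the idea of unfolding for small holes \cite{CDGO}; see also Casado-D\'iaz \cite{CD} for monotone equations in perforated domains. Lemma \ref{lsc} is a simple relative of the results of Ball and Zhang \cite{BZ} and Li \cite{Li}. Adding a small coercive term before applying Fatou's lemma is a device from slicing arguments, as in \cite{Amb}. Lemma \ref{mem} and the ansatz $v+x_nb$ come from Le Dret and Raoult \cite{LDR}. The cut-off computations in Lemma \ref{phi} and at the start of Proposition \ref{up} are those of \cite{ABZ}. Our contribution is to combine these ingredients so that they apply to nonconvex vectorial energies, in all regimes at once.

\medskip
Section \ref{not} fixes the notation and Section \ref{main} states the results. Section \ref{prel} contains the classical tools and two consequences. Section \ref{close} deals with a single disc. The $\Gamma$-convergence is proved in Section \ref{proof}, and the three formulas are read off in Section \ref{repr}.

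\section{Notation}\label{not}

We put $d:=n-1$, $p^*:=dp/(d-p)$ and $I:=(-1,1)$. Points of $\Rb^n$ are written $x=(x_\al,x_n)$ and matrices of $\Rb^{m\times n}$ are written $F=(\ov F|F_n)$, so that $Du=(D_\al u|D_nu)$. The symbol $|A|$ denotes Lebesgue measure in the ambient space of $A$. Deformations take values in $\Rb^m$, which we omit from the names of function spaces. Functions of $x_\al$ are also regarded as functions of $x$. The letter $c$ denotes positive constants independent of $j$.

The open ball of $\Rb^d$ with center $a$ and radius $\rho$ is $B_\rho(a)$, and $B_\rho:=B_\rho(0)$. We set $C_{1,\infty}:=\{(x_\al,0):|x_\al|\ge1\}$. For $A\subset\Rb^d$ and $h>0$ we set $A^{+h}:=A\times(0,h)$, $A^{-h}:=A\times(-h,0)$ and $A^\pm:=A^{\pm1}$.

Given $\om\subset\Rb^d$ and positive sequences $(\e_j)$, $(\de_j)$, $(r_j)$, let $Q_i^j$ be the open cube of side $\e_j$ centered at $x_i^j:=i\e_j$, for $i\in\Zb^d$. Let
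\[
E_j(\rho):=\om\cap\bigcup_{i\in\Zb^d}B_\rho(x_i^j),\qquad
\Om_j:=\om^{+\de_j}\cup\om^{-\de_j}\cup\big(E_j(r_j)\times\{0\}\big).
\]
If $\om$ is bounded and $\e_j\to0$, then
\begin{equation}\label{small}
|E_j(\rho_j)|\to0\qquad\text{whenever }\rho_j/\e_j\to0 .
\end{equation}

Quasiconvex functions are understood to be finite and continuous. For $f:\Rb^{m\times k}\to[0,+\infty)$, $\Q_kf$ is the greatest quasiconvex function below $f$. For $f:\Rb^{m\times n}\to[0,+\infty)$ we set $\ov f(\ov F):=\inf_{b\in\Rb^m}f(\ov F|b)$.

\section{Statements of the main results}\label{main}

\begin{defi}\label{conv}
For $u_j\in L^p(\Om_j)$ let $\hat u_j(x):=u_j(x_\al,\de_jx_n)$. We write $u_j\to(u^+,u^-)$, where $u^\pm\in W^{1,p}(\om)$, if $\hat u_j\to u^\pm$ in $L^p(\om^\pm)$ for both signs.
\end{defi}

\begin{thm}[$\Gamma$-convergence]\label{T1}
Let $1<p<n-1$ and let $\om\subset\Rb^{n-1}$ be bounded and open, with $|\partial\om|=0$. Let $W:\Rb^{m\times n}\to[0,+\infty)$ be a Borel function such that, for some $\beta>0$,
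\begin{equation}\label{growth}
|F|^p-1\le W(F)\le\beta(1+|F|^p)\qquad\text{for all }F .
\end{equation}
Let $\e_j,\de_j,r_j$ be positive and tend to $0$. Assume that $\ell:=\lim_jr_j/\de_j$ exists in $[0,+\infty]$, and that
\[
R^{(\ell)}:=\lim_j\frac{r_j^{n-1-p}}{\e_j^{n-1}}\quad(\text{if }\ell>0),\qquad
R^{(0)}:=\lim_j\frac{r_j^{n-p}}{\de_j\e_j^{n-1}}\quad(\text{if }\ell=0)
\]
exists in $(0,+\infty)$. Then, along a subsequence, the limit
\begin{equation}\label{g}
g(F):=\lim_jr_j^p\,\Q_nW(r_j^{-1}F)
\end{equation}
exists for every $F$. Along any such subsequence the functionals
\[
\F_j(u):=\begin{cases}\displaystyle\frac1{\de_j}\int_{\Om_j}W(Du)\,dx&\text{if }u\in W^{1,p}(\Om_j),\\[6pt]
+\infty&\text{elsewhere in }L^p(\Om_j)\end{cases}
\]
$\Gamma$-converge on $W^{1,p}(\om)\times W^{1,p}(\om)$, for the convergence of Definition \ref{conv}, to
\[
\F^{(\ell)}(u^+,u^-):=\sum_\pm\int_\om\Q_{n-1}\ov W(D_\al u^\pm)\,dx_\al+R^{(\ell)}\int_\om\varphi^{(\ell)}(u^+-u^-)\,dx_\al ,
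\]
where $\varphi^{(\ell)}:\Rb^m\to[0,+\infty)$ is locally Lipschitz.
\end{thm}

\begin{thm}[Representation formulas]\label{T2}
The density in Theorem \ref{T1} is given as follows, for every $z\in\Rb^m$.

\smallskip\noindent
{\rm(i)} If $0<\ell<+\infty$ and $S=(\Rb^{n-1}\times I)\setminus C_{1,\infty}$, then
\begin{multline*}
\varphi^{(\ell)}(z)=\inf\Big\{\int_Sg(D_\al\zeta|\ell D_n\zeta)\,dy:\ \zeta\in W^{1,p}_\loc(S),\ D\zeta\in L^p(S),\\
\zeta-z\in L^p(0,1;L^{p^*}(\Rb^{n-1})),\ \zeta\in L^p(-1,0;L^{p^*}(\Rb^{n-1}))\Big\}.
\end{multline*}
{\rm(ii)} If $\ell=+\infty$, then
\begin{multline*}
\varphi^{(\infty)}(z)=\inf\Big\{\sum_\pm\int_{\Rb^{n-1}}\Q_{n-1}\ov g(D_\al\zeta^\pm)\,dy_\al:\ \zeta^\pm\in W^{1,p}_\loc(\Rb^{n-1}),\\
D_\al\zeta^\pm\in L^p(\Rb^{n-1}),\ \zeta^+=\zeta^-\text{ in }B_1,\ \ \zeta^+-z,\ \zeta^-\in L^{p^*}(\Rb^{n-1})\Big\}.
\end{multline*}
{\rm(iii)} If $\ell=0$ and $S=\Rb^n\setminus C_{1,\infty}$, then
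\begin{multline*}
\varphi^{(0)}(z)=\inf\Big\{\int_Sg(D\zeta)\,dy:\ \zeta\in W^{1,p}_\loc(S),\ D\zeta\in L^p(S),\\
\zeta-z\in L^p(0,+\infty;L^{p^*}(\Rb^{n-1})),\ \zeta\in L^p(-\infty,0;L^{p^*}(\Rb^{n-1}))\Big\}.
\end{multline*}
\end{thm}

\begin{rmk}
These are Theorems 3.3 and 3.6 of \cite{ABZ}. There it is also assumed that $W(0)=0$ and $\de_j/\e_j\to0$. We shall not need either assumption.
\end{rmk}

\section{Preliminary results}\label{prel}

\subsection{Classical tools}
Let $A\subset\Rb^k$ be bounded and open. Let $f:\Rb^{m\times k}\to[0,+\infty)$ be a Borel function with $f(F)\le\beta(1+|F|^p)$. We use the following facts.

\smallskip\noindent
\textbf{(A) Lower semicontinuity} \cite[Theorem II.4]{AF}. If $f$ is quasiconvex and $K\subset A$ is measurable, then $v\mapsto\int_Kf(Dv)\,dx$ is sequentially weakly lower semicontinuous on $W^{1,p}(A)$. (This is the theorem of Acerbi and Fusco for the Carath\'eodory integrand $\mathbf 1_K(x)f(F)$.)

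\smallskip\noindent
\textbf{(B) Relaxation} \cite[Theorem 9.1]{D}. For every $v\in W^{1,p}(A)$ there are $v_h\in v+W^{1,p}_0(A)$ such that $v_h\to v$ in $L^p(A)$ and $\int_Af(Dv_h)\,dx\to\int_A\Q_kf(Dv)\,dx$.

\smallskip\noindent
\textbf{(C) Lipschitz estimate} (\cite[Proposition 2.32]{D} and scaling). If $f$ is quasiconvex and $f(F)\le\beta(a^p+|F|^p)$ for some $a\ge0$, then, with $c$ independent of $a$,
\[
|f(F)-f(F')|\le c\,(a+|F|+|F'|)^{p-1}|F-F'| .
\]

\noindent
\textbf{(D) Sobolev--Poincar\'e inequality.} If $Y\subset\Rb^d$ is a cube and $v\in W^{1,p}(Y)$ has mean zero, then $\|v\|_{L^{p^*}(Y)}\le c\|D_\al v\|_{L^p(Y)}$, with $c$ independent of $Y$.

\subsection{Two consequences}

\begin{lemma}\label{lsc}
Let $A$ and $f$ be as above, with $f$ quasiconvex, and let $v_j\rightharpoonup v$ in $W^{1,p}(A)$. Let $e_j\ge0$ be measurable functions such that $\max\{f(Dv_j)-e_j,0\}\to0$ in measure on $A$. Then
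\[
\liminf_j\int_Ae_j\,dx\ge\int_Af(Dv)\,dx .
\]
\end{lemma}

\begin{proof}
Pass to a subsequence that realizes the lower limit and along which the convergence in measure holds almost everywhere. By Egorov's theorem, this convergence is uniform on measurable sets $K\subset A$ with $|A\setminus K|$ arbitrarily small. For such $K$, (A) gives
\[
\lim_j\int_Ae_j\,dx\ge\liminf_j\int_Kf(Dv_j)\,dx\ge\int_Kf(Dv)\,dx .
\]
Now let $|A\setminus K|\to0$.
\end{proof}

\begin{lemma}\label{mem}
Let $f:\Rb^{m\times n}\to[0,+\infty)$ be continuous, with $f(F)\le\beta(1+|F|^p)$. Let $A\subset\Rb^d$ be bounded and open, $v\in W^{1,p}(A)$ and $\eta>0$. Then there are $\tilde v\in v+W^{1,p}_0(A)$ and $b\in C_c^\infty(A)$ such that $\|\tilde v-v\|_{L^p(A)}<\eta$ and
\begin{equation}\label{memeq}
\int_Af(D_\al\tilde v|b)\,dx_\al<\int_A\Q_d\ov f(D_\al v)\,dx_\al+\eta .
\end{equation}
\end{lemma}

\begin{proof}
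Let $(b_k)$ be dense in $\Rb^m$. The functions $\min_{k\le h}f(\,\cdot\,|b_k)$ decrease to $\ov f$ as $h\to+\infty$, so $\ov f$ is Borel. Choose $\tilde v$ by applying (B) to $\ov f$. By dominated convergence, \eqref{memeq} holds for some measurable $b$ with finitely many values. The left-hand side is continuous with respect to $b\in L^p(A)$, so $b$ can be taken in $C_c^\infty(A)$.
\end{proof}

\subsection{Reduction to a quasiconvex density}
If $h$ is quasiconvex on $\Rb^{m\times d}$, then $F\mapsto h(\ov F)$ is quasiconvex on $\Rb^{m\times n}$, by Fubini's theorem. Hence $h\le\ov W$ if and only if $h\le\ov{\Q_nW}$. Replacing $W$ by $\Q_nW$ therefore leaves $\Q_d\ov W$ unchanged, as well as $g$ and \eqref{growth}.

The liminf inequality for $\Q_nW$ implies the one for $W$. Moreover, (B) on $A=\Om_j$ turns a recovery sequence for $\Q_nW$ into one for $W$. So \emph{from now on $W$ is quasiconvex}.

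The quasiconvex functions $g_j(F):=r_j^pW(r_j^{-1}F)$ satisfy
\[
|F|^p-r_j^p\le g_j(F)\le\beta(r_j^p+|F|^p).
\]
By (C) they are locally equi-Lipschitz, so the limit \eqref{g} exists along a subsequence. Fix any such subsequence. Then $g_j\to g$ locally uniformly, $g$ is quasiconvex, and $|F|^p\le g(F)\le\beta|F|^p$.

\section{The energy close to a connecting zone}\label{close}

\subsection{One scaling for the three regimes}
Let $t_j:=\de_j$ if $\ell>0$ and $t_j:=r_j$ if $\ell=0$. Put
\[
\lambda_j:=\frac{r_j}{t_j},\qquad H_j:=\frac{\de_j}{t_j},\qquad L_j:=\frac{\e_j}{r_j},\qquad R_j:=\frac{r_j^{d-p}\,t_j}{\de_j\,\e_j^d}.
\]
Then $R_j\to R:=R^{(\ell)}$ and $(\lambda_j,H_j)\to(\lambda,H)$, where $(\lambda,H)=(\ell,1)$ if $\ell>0$ and $(\lambda,H)=(1,+\infty)$ if $\ell=0$. Since $r_j^pH_j$ equals $r_j^p$ or $r_j^{p-1}\de_j$,
\begin{equation}\label{L}
L_j^{-d}=R_j\,r_j^pH_j\to0 .
\end{equation}
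In particular $r_j/\e_j\to0$. We tacitly discard finitely many $j$ whenever convenient.

Define
\[
T_i^j(y):=(x_i^j+r_jy_\al,\,t_jy_n),\qquad D^j\zeta:=(D_\al\zeta\,|\,\lambda_jD_n\zeta).
\]
If $\zeta=u\circ T_i^j$, then $(Du)\circ T_i^j=r_j^{-1}D^j\zeta$. Hence, for measurable $A$,
\begin{equation}\label{scale}
\frac1{\de_j}\int_{T_i^j(A)}W(Du)\,dx=R_j\,\e_j^d\int_Ag_j(D^j\zeta)\,dy ,
\end{equation}
and the same identity holds with $|\cdot|^p$ in place of both $W$ and $g_j$.

The limit domain and its bounded pieces are the open sets
\[
S:=\big(\Rb^d\times(-H,H)\big)\setminus C_{1,\infty},\qquad
\Sigma_N:=S\cap\big(B_N\times(-N,N)\big)\quad(N\ge1).
\]
Let $\chi$ be the characteristic function of $\{y_n>0\}$, and let $S^\pm:=S\cap\{\pm y_n>0\}$. For $A\subset S$ set
\[
\|\xi\|_{*,A}:=\Big(\int_{-H}^H\big\|(\mathbf 1_A\xi)(\cdot,s)\big\|_{L^{p^*}(\Rb^d)}^p\,ds\Big)^{1/p}.
\]
Since $1/p-1/p^*=1/d$, H\"older's inequality on horizontal sections gives
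\begin{equation}\label{holder}
\|\xi\|_{L^p(A)}\le cN\|\xi\|_{*,A}\qquad\text{for }A\subset\Sigma_N ,
\end{equation}
with $c$ independent of $N$.

Fix once and for all a function $\theta\in C_c^\infty(B_2\times(-2,2);[0,1])$ that equals $1$ on $B_1\times[-1,1]$ and does not depend on $y_n$ for $|y_n|\le1$. In every regime $D^j\theta=D\theta$ on $S$.

\subsection{The interfacial energy density}
For $z\in\Rb^m$, let $X(z)$ be the set of all $\zeta\in W^{1,p}_\loc(S)$ such that
\[
D\zeta\in L^p(S),\qquad\|\zeta-z\chi\|_{*,S}<+\infty,\qquad\text{and, if $\ell=+\infty$,}\quad D_n\zeta=0 .
\]
We define
\begin{equation}\label{defphi}
\varphi(z):=\inf_{\zeta\in X(z)}\int_SG(D\zeta)\,dy,\qquad
G(F):=\begin{cases}g(\ov F|\lambda F_n)&\text{if }\ell<+\infty,\\ \Q_d\ov g(\ov F)&\text{if }\ell=+\infty .\end{cases}
\end{equation}
In both cases $G$ is quasiconvex, $0\le G(F)\le c|F|^p$, and $|D\zeta|^p\le c\,G(D\zeta)$ for $\zeta\in X(z)$. We shall prove Theorem \ref{T1} with $\varphi^{(\ell)}=\varphi$.

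\begin{lemma}\label{phi}
For all $z,z'\in\Rb^m$,
\[
0\le\varphi(z)\le c|z|^p,\qquad|\varphi(z)-\varphi(z')|\le c\,(|z|+|z'|)^{p-1}|z-z'| .
\]
In particular, $w\mapsto\int_\om\varphi(w)\,dx_\al$ is continuous on $L^p(\om)$.
\end{lemma}

\begin{proof}
The function $\psi:=(1-\theta)\chi$ is smooth on $S$ and $z\psi\in X(z)$. This gives the first bound. If $\zeta\in X(z)$, then $\zeta+(z'-z)\psi\in X(z')$. By (C) and H\"older's inequality,
\[
\varphi(z')\le\int_SG(D\zeta)\,dy+c\big(\|D\zeta\|_{L^p(S)}+|z-z'|\big)^{p-1}|z-z'| .
\]
Let $\zeta$ run through a minimizing sequence, along which $\limsup\|D\zeta\|_{L^p(S)}\le c|z|$. Then exchange $z$ and $z'$.
\end{proof}

\subsection{Lower and upper bounds}
Let $Y_j:=(-L_j/2,L_j/2)^d$. The rescaled periodicity cell and its inner part are
\[
S_j:=S\cap\big(Y_j\times(-H_j,H_j)\big),\qquad S_j':=S_j\cap\{|y_\al|<L_j^{1/2}\}.
\]
For each $N$ we have $\Sigma_N\subset S_j'$ when $j$ is large. The next statement involves no boundary condition. It also holds along any subsequence of indices, since our assumptions pass to subsequences.

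\begin{proposition}\label{low}
Let $\zeta_j\in W^{1,p}(S_j)$ satisfy $\sup_j\|D^j\zeta_j\|_{L^p(S_j)}<+\infty$. Assume that the means of $\zeta_j$ over $S_j\cap S^\pm$ converge to $a^\pm\in\Rb^m$. Then
\[
\liminf_j\int_{S_j'}g_j(D^j\zeta_j)\,dy\ge\varphi(a^+-a^-).
\]
\end{proposition}

\begin{proof}
Subtracting a constant, we may assume $a^-=0$; we write $z:=a^+$. We may also assume that the lower limit is a limit. In this proof $c$ does not depend on $N$.

Let $m_j(s)$ be the mean of $\zeta_j(\cdot,s)$ over $Y_j$. By H\"older's inequality and \eqref{L}, the oscillation of $m_j$ on each of the intervals $(0,H_j)$ and $(-H_j,0)$ is at most
\[
\big(H_j^{p-1}L_j^{-d}\big)^{1/p}\|D_n\zeta_j\|_{L^p(S_j)}=R_j^{1/p}\,\de_j\,\|\lambda_jD_n\zeta_j\|_{L^p(S_j)}\le c\,\de_j .
\]
Hence $m_j-z\chi$ tends to $0$ uniformly for $0<|s|<H_j$. Applying (D) to $\zeta_j(\cdot,s)-m_j(s)$ on $Y_j$ and integrating in $s$, we obtain
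\begin{equation}\label{star}
\limsup_j\|\zeta_j-z\chi\|_{*,\Sigma_N}\le c\qquad\text{for every }N .
\end{equation}
Since $\inf_j\lambda_j>0$, we also have $\|D\zeta_j\|_{L^p(S_j)}\le c$. By \eqref{holder} and a diagonal argument, a subsequence of $(\zeta_j)$ converges weakly in every $W^{1,p}(\Sigma_N)$ to some $\zeta$ with $D\zeta\in L^p(S)$.

The functional $\|\cdot\|_{*,\Sigma_N}$ is convex and, by Fatou's lemma, lower semicontinuous on $L^p(\Sigma_N)$. So it is weakly lower semicontinuous, and letting $N\to+\infty$ in \eqref{star} yields $\|\zeta-z\chi\|_{*,S}\le c$. If $\ell=+\infty$, then $\|D_n\zeta_j\|_{L^p(S_j)}\le c/\lambda_j\to0$. Thus $\zeta\in X(z)$.

Fix $M>0$. On the set $\{|D^j\zeta_j|\le M\}$ we have, uniformly as $j\to+\infty$,
\[
G(D\zeta_j)\le g(D^j\zeta_j)+o(1)\le g_j(D^j\zeta_j)+o(1).
\]
The first inequality follows from $\lambda_j\to\lambda$ if $\ell<+\infty$, and from $\Q_d\ov g\le\ov g$ if $\ell=+\infty$. The complement of this set in $S_j$ has measure at most $cM^{-p}$. As $M$ is arbitrary, Lemma \ref{lsc} applies on $\Sigma_N$ with $f=G$ and $e_j=g_j(D^j\zeta_j)$. It gives
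\[
\lim_j\int_{S_j'}g_j(D^j\zeta_j)\,dy\ge\int_{\Sigma_N}G(D\zeta)\,dy .
\]
Let $N\to+\infty$ and recall \eqref{defphi}.
\end{proof}

\begin{proposition}\label{up}
Let $z\in\Rb^m$ and $\eta>0$. There are $\zeta_j\in W^{1,p}_\loc(S)$ such that, for every sufficiently large $N$, the sequence $(\zeta_j)$ is bounded in $W^{1,p}(\Sigma_N)$, $\zeta_j=z\chi$ on $S\setminus\Sigma_N$ for all $j$, and
\[
\limsup_j\int_{\Sigma_N}g_j(D^j\zeta_j)\,dy\le\varphi(z)+\eta .
\]
\end{proposition}

\begin{proof}
Take $\zeta\in X(z)$ with $\int_SG(D\zeta)\,dy<\varphi(z)+\eta$. For $k\ge1$ the function $\zeta^k:=z\chi+\theta(\cdot/k)(\zeta-z\chi)$ coincides with $\zeta$ on $\Sigma_k$ and belongs to $X(z)$. By \eqref{holder} and dominated convergence,
\[
\|D\zeta^k-D\zeta\|_{L^p(S)}\le\|D\zeta\|_{L^p(S\setminus\Sigma_k)}+c\,\|\zeta-z\chi\|_{*,S\setminus\Sigma_k}\to0\qquad(k\to+\infty).
\]
So we may assume that $\zeta=z\chi$ outside $\Sigma_{N_0}$, for some $N_0\ge2$. If $\ell<+\infty$, take $\zeta_j:=\zeta$ and use dominated convergence.

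If $\ell=+\infty$, then $\zeta=\zeta^\pm(y_\al)$ on $S^\pm$, with $\zeta^+=\zeta^-$ in $B_1$. Apply Lemma \ref{mem}, with $f=g$, to $\zeta^\pm$ on $B_1$ and on $B_{N_0}\setminus\ov B_1$, making the same choice for both signs on $B_1$. We obtain $\tilde\zeta^\pm\in\zeta^\pm+W^{1,p}_0(B_{N_0})$ and $b^\pm\in C_c^\infty(B_{N_0})$ such that $\tilde\zeta^+=\tilde\zeta^-$ in $B_1$ and
\[
\sum_\pm\int_{B_{N_0}}g(D_\al\tilde\zeta^\pm|b^\pm)\,dy_\al<\varphi(z)+\eta .
\]
Outside $B_{N_0}$ put $\tilde\zeta^\pm:=\zeta^\pm$ and $b^\pm:=0$. Define $\zeta_j:=\tilde\zeta^\pm+\lambda_j^{-1}y_nb^\pm$ on $S^\pm$. The two traces agree on $B_1\times\{0\}$, so $\zeta_j\in W^{1,p}_\loc(S)$. Moreover $D^j\zeta_j-(D_\al\tilde\zeta^\pm|b^\pm)\to0$ uniformly on $S^\pm$. Dominated convergence again gives the result.
\end{proof}

\section{$\Gamma$-convergence result}\label{proof}

\subsection{The liminf inequality}

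\begin{proposition}\label{liminf}
If $u_j\to(u^+,u^-)$, then $\liminf_j\F_j(u_j)\ge\F^{(\ell)}(u^+,u^-)$.
\end{proposition}

\begin{proof}
We may assume that $\F_j(u_j)$ is bounded and convergent. By \eqref{growth},
\begin{equation}\label{bound}
\frac1{\de_j}\int_{\Om_j}|Du_j|^p\,dx\le c ,
\end{equation}
so $\hat u_j\rightharpoonup u^\pm$ in $W^{1,p}(\om^\pm)$. Let $E_j:=E_j(r_jL_j^{1/2})$. By \eqref{small} and \eqref{L}, $|E_j|\to0$. We estimate separately the energy over $\om\setminus E_j$ and over $E_j$.

\smallskip\noindent
\textbf{Step 1: Far from the connecting zones.} Apply Lemma \ref{lsc} on $\om^\pm$ with
\[
v_j=\hat u_j,\qquad f(F)=\Q_d\ov W(\ov F),\qquad e_j=\mathbf 1_{\om\setminus E_j}(x_\al)\,W(D_\al\hat u_j|\de_j^{-1}D_n\hat u_j).
\]
This is allowed because $e_j\ge f(D\hat u_j)$ outside $E_j\times I$. We get
\begin{equation}\label{far}
\liminf_j\frac1{\de_j}\int_{(\om\setminus E_j)^{\pm\de_j}}W(Du_j)\,dx\ge\int_\om\Q_d\ov W(D_\al u^\pm)\,dx_\al .
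\end{equation}

\noindent
\textbf{Step 2: Close to the connecting zones.} If $Q_i^j\subset\om$, then $\zeta_j^i:=u_j\circ T_i^j$ belongs to $W^{1,p}(S_j)$. For $x_\al$ in such a cube, let $a_j^\pm(x_\al)$ be the mean of $\zeta_j^i$ over $S_j\cap S^\pm$, and let
\[
A_j(x_\al):=\int_{S_j'}g_j(D^j\zeta_j^i)\,dy,\qquad P_j(x_\al):=\int_{S_j}|D^j\zeta_j^i|^p\,dy .
\]
Set these functions equal to $0$ elsewhere in $\om$. Almost every point of $\om$ lies in such a cube for all large $j$. By \eqref{scale} and \eqref{bound},
\begin{equation}\label{unfold}
R_j\int_\om A_j\,dx_\al\le\frac1{\de_j}\int_{E_j\times(-\de_j,\de_j)}W(Du_j)\,dx,\qquad\int_\om P_j\,dx_\al\le c .
\end{equation}

The function $a_j^\pm$ is obtained by averaging $\hat u_j|_{\om^\pm}$ first in $x_n$ and then over each cube $Q_i^j\subset\om$. Averaging over these cubes is a contraction of $L^p(\om)$. It converges strongly to the identity, as one checks on $C_c(\om)$. Hence $a_j^\pm\to u^\pm$ in $L^p(\om)$ and, after passing to a subsequence, almost everywhere.

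Fix $\eta>0$. We claim that
\begin{equation}\label{point}
\liminf_j\,(A_j+\eta P_j)\ge\varphi(u^+-u^-)\qquad\text{a.e.\ in }\om .
\end{equation}
Indeed, fix a point $x_\al$ that is eventually covered by the cubes and at which $a_j^\pm\to u^\pm$. If the lower limit at $x_\al$ is finite, choose a subsequence, depending on $x_\al$, that realizes it. Along this subsequence $P_j(x_\al)$ is bounded. So Proposition \ref{low} applies to the functions $\zeta_j^i$, where $i=i(j)$ is determined by $x_\al\in Q_i^j$. This proves \eqref{point}.

By Fatou's lemma, \eqref{unfold} and \eqref{point},
\[
\liminf_j\frac1{\de_j}\int_{E_j\times(-\de_j,\de_j)}W(Du_j)\,dx\ge R\int_\om\varphi(u^+-u^-)\,dx_\al-c\,\eta .
\]
Let $\eta\to0$ and add \eqref{far} for both signs.
\end{proof}

\subsection{The limsup inequality}

\begin{proposition}\label{limsup}
For all $u^\pm\in W^{1,p}(\om)$ there is a sequence $u_j\to(u^+,u^-)$ such that $\limsup_j\F_j(u_j)\le\F^{(\ell)}(u^+,u^-)$.
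\end{proposition}

\begin{proof}
Let $\F''(u^+,u^-)$ be the infimum of $\limsup_j\F_j(u_j)$ over all $u_j\to(u^+,u^-)$. By the usual diagonal argument this infimum is attained, and $\F''$ is lower semicontinuous for convergence in $L^p(\om)\times L^p(\om)$. It suffices to show that
\begin{equation}\label{goal}
\F''(v^+,v^-)\le\sum_\pm\int_\om W(D_\al v^\pm|b^\pm)\,dx_\al+R\int_\om\varphi(v^+-v^-)\,dx_\al
\end{equation}
for all $v^\pm\in W^{1,p}(\om)$ and $b^\pm\in C_c^\infty(\om)$. Indeed, Lemma \ref{mem} with $f=W$, Lemma \ref{phi} and the lower semicontinuity of $\F''$ then give $\F''\le\F^{(\ell)}$.

The right-hand side of \eqref{goal} is continuous with respect to $v^\pm\in W^{1,p}(\om)$. By the Meyers--Serrin theorem and truncation of the components, we may therefore assume that $v^\pm$ are bounded and continuous in $\om$. Put $w:=v^+-v^-$ and fix $\eta\in(0,1)$. Below, $c$ may depend on $w$ but not on $\eta$.

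\smallskip\noindent
\textbf{Step 1: Construction.} Choose $z:\Rb^d\to\Rb^m$ with $\|z-w\|_{L^p(\om)}\le\eta$, constant on each of finitely many disjoint open cubes contained in $\om$, and zero elsewhere. For each nonzero value of $z$, fix a sequence as in Proposition \ref{up}. For the value $0$, take the zero sequence. Let $N\ge2$ be large enough for all these finitely many sequences.

Write $z_i^j:=z(x_i^j)$, and let $\zeta_j^i$ be the $j$-th term of the sequence attached to the value $z_i^j$. For large $j$, the sets $T_i^j(\Sigma_N)$, $i\in\Zb^d$, are disjoint and contained in $\{|x_n|<\de_j\}$. On $\om^{\pm\de_j}$ define $u_j:=v_j+\xi_j+\sigma_j$, where
\begin{gather*}
v_j:=v^\pm+x_nb^\pm,\qquad
\xi_j:=\sum_i(\zeta_j^i-z_i^j\chi)\circ(T_i^j)^{-1},\\
\sigma_j:=\sum_i(z_i^j-w)\,\big((\theta\chi)\circ(T_i^j)^{-1}\big).
\end{gather*}
The term $\xi_j$ bridges a jump $z_i^j$ at the $i$-th disc, and $\sigma_j$ corrects the difference between $z_i^j$ and the actual jump $w$.

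All three terms belong to $W^{1,p}(\om^{\pm\de_j})$. In $(\om\cap B_{r_j}(x_i^j))^{\pm t_j}$ we have $\theta\circ(T_i^j)^{-1}=1$, and hence
\[
u_j=v^-+x_nb^\pm+\zeta_j^i\circ(T_i^j)^{-1}.
\]
This function has no jump across the disc. Thus $u_j\in W^{1,p}(\Om_j)$.

\smallskip\noindent
\textbf{Step 2: Convergence.} Both $\xi_j$ and $\sigma_j$ vanish outside $K_j:=E_j(Nr_j)\times(-\de_j,\de_j)$. Write $\|h\|_j^p:=\de_j^{-1}\int_{K_j}|h|^p\,dx$. Gradients are taken in the two layers separately. Since $|E_j(Nr_j)|\to0$ by \eqref{small}, and since $\sigma_j$ is uniformly bounded,
\begin{equation}\label{neg}
\|1\|_j+\|\sigma_j\|_j+\|Dv_j\|_j+\|D_\al w\|_j\to0 .
\end{equation}
A change of variables gives
\[
\|\xi_j\|_j^p\le R_j\,r_j^p\sum_{i:\,z_i^j\ne0}\e_j^d\int_{\Sigma_N}|\zeta_j^i-z_i^j\chi|^p\,dy\to0 ,
\]
because the sum is bounded in $j$. Therefore $u_j\to(v^+,v^-)$.

\smallskip\noindent
\textbf{Step 3: Energy.} By \eqref{scale},
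\[
\frac1{\de_j}\int_{K_j}W(D\xi_j)\,dx\le W(0)\|1\|_j^p+R_j\sum_{i:\,z_i^j\ne0}\e_j^d\int_{\Sigma_N}g_j(D^j\zeta_j^i)\,dy .
\]
A fixed cube $U$ contains $(|U|+o(1))\e_j^{-d}$ of the points $x_i^j$. So Proposition \ref{up} and Lemma \ref{phi} yield
\begin{equation}\label{xi}
\limsup_j\frac1{\de_j}\int_{K_j}W(D\xi_j)\,dx\le R\int_\om(\varphi(z)+\eta)\,dx_\al\le R\int_\om\varphi(w)\,dx_\al+c\,\eta .
\end{equation}
In particular $\limsup_j\|D\xi_j\|_j\le c$, by \eqref{growth}.

To estimate $\sigma_j$, let $M_j$ be the function on $\Rb^d$ whose value on $Q_i^j$ is the supremum of $|z_i^j-w|$ over $\om\cap B_{2r_j}(x_i^j)$, with $\sup\emptyset:=0$. The product rule and \eqref{scale} give
\[
\|D\sigma_j\|_j\le\|D_\al w\|_j+R_j^{1/p}\,\|D\theta\|_{L^p(\Rb^n)}\,\|M_j\|_{L^p(\Rb^d)} .
\]
The functions $M_j$ are uniformly bounded and have uniformly bounded supports. They converge to $|z-w|$ almost everywhere in $\om$, and to $0$ almost everywhere outside $\ov\om$. Since $|\partial\om|=0$, dominated convergence and \eqref{neg} imply
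\begin{equation}\label{sigma}
\limsup_j\|D\sigma_j\|_j\le c\,\|z-w\|_{L^p(\om)}\le c\,\eta .
\end{equation}

Let $s_j:=\|Dv_j+D\sigma_j\|_j$, so that $\limsup_js_j\le c\,\eta$ by \eqref{neg} and \eqref{sigma}. Outside $K_j$ we have $u_j=v_j$, and inside $K_j$ we use (C) and H\"older's inequality. As $W\ge0$, this gives
\begin{align*}
\F_j(u_j)\le{}&\sum_\pm\frac1{\de_j}\int_{\om^{\pm\de_j}}W(Dv_j)\,dx+\frac1{\de_j}\int_{K_j}W(D\xi_j)\,dx\\
&+c\,\big(\|1\|_j+\|D\xi_j\|_j+s_j\big)^{p-1}s_j .
\end{align*}
The first term tends to $\sum_\pm\int_\om W(D_\al v^\pm|b^\pm)\,dx_\al$ by dominated convergence. The second is controlled by \eqref{xi}. The upper limit of the third is at most $c\,\eta$. Letting $\eta\to0$ proves \eqref{goal}.
\end{proof}

Propositions \ref{liminf} and \ref{limsup}, together with Lemma \ref{phi}, prove Theorem \ref{T1} with $\varphi^{(\ell)}=\varphi$.

\section{Representation formulas for the interfacial energy density}\label{repr}

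\begin{proof}[Proof of Theorem \ref{T2}]
We only have to spell out \eqref{defphi}. For $(\lambda,H)=(\ell,1)$ with $\ell$ finite it is formula (i), and for $(\lambda,H)=(1,+\infty)$ it is formula (iii).

If $\ell=+\infty$, then $S$ is the union of the open sets $S^+$, $S^-$ and $B_1\times I$. So the functions $\zeta\in W^{1,p}_\loc(S)$ with $D_n\zeta=0$ correspond exactly to the pairs $\zeta^\pm\in W^{1,p}_\loc(\Rb^d)$ that agree in $B_1$. Since $S^\pm$ have unit height, \eqref{defphi} becomes formula (ii).
\end{proof}

\section{Conclusions}

The theorem of \cite{ABZ} follows from the classical theory of quasiconvex integrals and from two estimates for a single connecting zone, Propositions \ref{low} and \ref{up}. Once the scaling is fixed, the passage from one zone to the whole film is the same in the three regimes. The restriction $p<n-1$ is used through the Sobolev--Poincar\'e inequality on sections, and the critical case $p=n-1$ is not covered, here or in \cite{ABZ}.

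\end{document}
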